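\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2.5cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\umax}{u_{\max}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Infinite horizon optimal control of epidemics with latency\\ under an ICU constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

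\begin{document}
\maketitle

\begin{abstract}
We minimize a linear cost of interventions and infections under an intensive care unit (ICU) constraint, for a Kermack--McKendrick epidemic with general distributions of the generation time and of the ICU stay. A reduction to periodic problems gives the optimal cost to leading order as the capacity tends to zero. The greedy strategy, which holds the ICU full until herd immunity, is asymptotically optimal for the SIR model. Under an explicit Fourier condition, satisfied by the usual models with latency, it is worse than the optimum by a fixed factor. For the SEIR model with an ICU compartment and small capacity $i_M$, every optimal control is bang-bang and has at least $\mathrm{const}/i_M$ separate lockdowns. When the bound is placed on the infectious population instead, we prove under explicit conditions on the data that every optimal SEIR control has at most five phases. Without a bound, it is a single lockdown.
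\end{abstract}

\section{Introduction}

The optimal control of a SIR epidemic with limited hospital capacity has been solved in several forms. When only the intervention is costly, Miclo, Spiro and Weibull \cite{MSW} and Avram, Freddi and Goreac \cite{AFG} proved the optimality of the \emph{greedy} strategy, also called \emph{filling the box}: act as late as possible, then hold the epidemic at capacity until herd immunity. Freddi and Goreac \cite{FG} added a cost of infections and obtained an optimal control with five phases: no action, lockdown, a plateau at capacity, a second lockdown, no action. Britton and Leskel\"a \cite{BL}, building on \cite{BD,FIL}, showed that without a capacity bound a given budget is best spent on a single lockdown. Budget and capacity are combined in \cite{BPSV}, and the greedy strategy is extended to behavioral feedback in \cite{ACCFP}.

In these works an individual becomes infectious, and weighs on the hospitals, at the moment of infection. We ask which conclusions survive when this is not so. We consider the general model of Kermack and McKendrick \cite{KM},
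\begin{equation}\label{KM}
j=(\beta-u)\,s\,i,\qquad s'=-j,\qquad \gamma i=K*j,\qquad \gamma h=H*j,\qquad t>0,
\end{equation}
where $s(0)=s_0\in(0,1)$ and the incidence $j$ is prescribed for $t<0$. Here $s$ and $i$ are the susceptible and infectious populations, $1/\gamma$ is the mean infectious period, and $K,H$ are probability densities on $(0,\infty)$. The first is the density of the generation time. The second is proportional to the probability of occupying an ICU bed at a given time after infection. Thus $h$ is the ICU occupancy, in units for which a constant incidence gives $h=i$.

Controls belong to $U=L^\infty((0,\infty);[0,\umax])$ with $0<\umax<\beta$, and a \emph{lockdown} is an interval on which $u=\umax$. The problem is to minimize
\begin{equation}\label{cost}
J(u)=\int_0^\infty(\lambda_1u+\lambda_2 i)\,dt,\qquad \lambda_1>0,\quad\lambda_2\ge0,
\end{equation}
over the \emph{admissible} controls, namely those for which $h(t)\le i_M$ for all $t\ge0$.

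Let $E_\gamma(t)=\gamma\e^{-\gamma t}$. The problem of \cite{FG} is the case $K=H=E_\gamma$. The SEIR model has $K=E_\sigma*E_\gamma$. A bound on its infectious population corresponds to $H=K$, and an ICU compartment with mean stay $1/\delta$ to $H=K*E_\delta$.

Constrained models of SEIR type have been optimized numerically, for instance in \cite{CELT,KK}. For a fixed latent period, Breda, Della Rossa and Freddi \cite{BDF} construct feedbacks that are in general suboptimal, and note that Pontryagin conditions have not yielded the optimal policy. Latency and non-exponential recovery are listed as extensions in \cite{BL}, with the expectation of no major qualitative change in the budget problem. Prescribed cyclic closures are known to be able to exploit the latent period \cite{Karin,HBS}. We know of no earlier proof that the optimum over all controls must be intermittent, nor of a structure theorem for the constrained SEIR problem.

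The answer depends on the quantity that is bounded. For general $K$ and $H$ we show that $i_M\min J$ converges as $i_M\to0$, and that the limit is approached by slowly modulated periodic schedules (Theorem \ref{limit}). Small capacity is the relevant regime: the values estimated for Italy in \cite{FG} are $0.0031$ and $0.021$. The greedy strategy attains the limit if there is no latency, that is $K=E_\gamma$, or if $H=K$. It does not as soon as, for one frequency $\omega$,
\begin{equation}\label{crit}
|\widehat K(\omega)|^2-\re\widehat K(\omega)>2\,|\widehat H(\omega)|\,|1-\widehat K(\omega)|.
\end{equation}
In that case every optimal control has total variation at least of order $1/i_M$ (Theorem \ref{compare}). The SEIR model with an ICU compartment satisfies \eqref{crit} for all values of the rates. For small $i_M$ its optimal controls take only the values $0$ and $\umax$, so the plateau disappears and is replaced by many lockdowns (Corollary \ref{many}). The model has no seasonality, waning immunity or fixed costs that could cause this.

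For the SEIR model with the bound $i\le i_M$, on the other hand, we prove the five-phase structure of \cite{FG} for every optimal control (Theorem \ref{five}), and the single lockdown expected in \cite{BL} (Corollary \ref{budget}). One feature changes: a plateau is always followed by a second lockdown, even when $\lambda_2=0$ (Theorem \ref{exit}).

The plan of the paper is the following. Section \ref{s2} contains a priori estimates. The reduction to periodic problems is in Section \ref{s3}, and the comparison with the greedy strategy in Section \ref{s4}. Section \ref{s5} introduces the SEIR model and treats the ICU compartment. Sections \ref{s6} and \ref{s7} give the optimality conditions and the structure of the optimal controls under the bound $i\le i_M$.

\medskip
\noindent\textbf{Notation.} We write $b=\beta-u$ and $\beta_*=\beta-\umax$, and
\[
K*f(t)=\int_0^\infty K(r)f(t-r)\,dr,\qquad \widehat K(\omega)=\int_0^\infty K(t)\e^{-\mathrm i\omega t}dt,\qquad \bar K(t)=\int_t^\infty K .
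\]
Note that $(\bar K*f)'=f-K*f$. The mean of a periodic function is $\av f$, and $\TV(u)\in[0,\infty]$ is the essential total variation. Relations between measurable functions hold almost everywhere, and infima and suprema are essential.

\section{Analysis of the controlled system}\label{s2}

In Sections \ref{s2}--\ref{s4} we put $\eps=i_M\in(0,1]$ and assume that
\begin{equation}\label{hyp}
K(t)\le C(1+t)^{-4},\qquad \beta_*s_0<\gamma<\beta s_0,\qquad j(t)=\gamma\eps\kappa_0\e^{r_0t}\quad\text{for }t<0,
\end{equation}
with $\kappa_0\in(0,1)$ and $r_0>0$. Thus the outbreak starts at a fixed fraction of the capacity, grows if nothing is done, and can be stopped by a lockdown. All data other than $\eps$ are fixed.

Let $g=j/(\gamma\eps)$ and let $R=bs/\gamma$ be the reproduction number. With $R_-(s)=\beta_*s/\gamma$ and $R_+(s)=\beta s/\gamma$, the system and the constraints become
\begin{equation}\label{scaled}
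g=R\,(K*g),\qquad s'=-\gamma\eps g,\qquad R_-(s)\le R\le R_+(s),\qquad H*g\le1,
\end{equation}
and the control is $u=\gamma(R_+(s)-R)/s$.

For each $u\in U$ the contraction principle gives a unique local solution. We have $s=s_0\exp(-\int_0^t bi)>0$, and the continuous function $K*g$ cannot have a first zero. Hence $g>0$ and the total incidence is at most $s_0+\gamma/r_0$. Since $K$ is bounded, the solution is global, and
\begin{equation}\label{inti}
\gamma\int_0^\infty i\,dt\le s_0+\gamma/r_0 .
\end{equation}

\begin{lemma}\label{apriori}
The following hold, with constants independent of $\eps$ and of the control.
\begin{enumerate}
\item There is $M\ge R_+(s_0)$ such that $g\le M$ for every admissible control.
\item Let $s_1\in(\gamma/\beta,s_0)$. An admissible $u\in L^1$ brings $s$ to $s_1$ at a time $T\le C(s_1)(1+\int_0^\infty u)$.
\item If some admissible control has finite cost, an optimal control exists.
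\end{enumerate}
\end{lemma}

\begin{proof}
1. Choose $L$ with $\int_0^LH\ge1/2$. Since $H*g\le1$ on $\R$, we have $\frac12\int_t^{t+1}g\le\int_t^{t+1+L}H*g\le1+L$. Therefore $K*g\le2(1+L)\sum_{n\ge0}\sup_{[n,n+1]}K$, and \eqref{scaled} bounds $g$.

2. Suppose that $s\ge s_1$ on $[0,T]$. On this interval Jensen's inequality gives
\[
\log R_+(s_1)-u/\beta_*\le\log R\le\log g-K*\log g=(\bar K*\log g)'.
\]
The function $\bar K*\log g$ is bounded above by part 1, and its value at $0$ is a finite constant by \eqref{hyp}. Since $R_+(s_1)>1$, integration gives the bound on $T$.

3. Along a minimizing subsequence, $u_n$ and $g_n$ converge weakly* in $L^\infty$. Then $s_n$, $K*g_n$ and $H*g_n$ converge pointwise and boundedly, so the limit satisfies \eqref{scaled}. The cost on each bounded interval converges, and thus $J$ is lower semicontinuous along the sequence.
\end{proof}

\section{Reduction to periodic problems}\label{s3}

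For small $\eps$ the variable $s$ moves slowly, and we may freeze it.

\begin{definition}
Let $s\in(\gamma/\beta,s_0]$. For a positive function $p$ put $R_p=p/(K*p)$. A \emph{profile at level $s$} is a periodic function $p\in L^\infty(\R)$, of any period, such that
\begin{equation}\label{profile}
\inf p>0,\qquad \sup H*p<1,\qquad R_-(s)<\inf R_p\le\sup R_p<R_+(s).
\end{equation}
We set
\[
c(s,p)=\frac{R_+(s)-\av{R_p}}{s\,\av p},\qquad c(s)=\inf_p c(s,p),\qquad \Lambda=\int_{\gamma/\beta}^{s_0}c(s)\,ds .
\]
\end{definition}

The number $c(s,p)/\eps$ is the effort $\int u\,dt$ spent per unit decrease of $s$ when $g$ follows $p$. A profile remains a profile at nearby levels, so $c$ is upper semicontinuous. The constants in $(0,1)$ are profiles, whence $0\le c(s)\le c_0(s):=\beta/\gamma-1/s$ and
\[
\Lambda\le\Lambda_0:=\int_{\gamma/\beta}^{s_0}c_0(s)\,ds=\frac{\beta s_0}{\gamma}-1-\log\frac{\beta s_0}\gamma .
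\]
Here $\Lambda_0/\eps$ is the effort of the greedy plateau $g=R=1$ from $s_0$ to the herd immunity level $\gamma/\beta$.

\begin{theorem}\label{limit}
Assume \eqref{hyp}.
\begin{enumerate}
\item For every $\eta>0$ and all small $\eps$ there is an admissible control with $\eps\int_0^\infty u\le\Lambda+\eta$.
\item If $\eps_n\to0$ and $u_n$ is admissible for $\eps_n$, then $\liminf\eps_n\int_0^\infty u_n\ge\Lambda$.
\item If moreover $\eps_n\TV(u_n)\to0$, then $\liminf\eps_n\int_0^\infty u_n\ge\Lambda_0$.
\end{enumerate}
In particular, optimal controls exist for small $i_M$, and $\displaystyle\lim_{i_M\to0}i_M\min J=\lambda_1\Lambda$.
\end{theorem}

The lower bounds use occupation measures, as in the averaging of singularly perturbed control systems \cite{AG}. We shall repeatedly use the following fact. If $\zeta$ is bounded and Lipschitz and $f$ is bounded, then
\begin{equation}\label{mod}
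\big|K*(\zeta(\eps\,\cdot)f)-\zeta(\eps\,\cdot)\,K*f\big|\le C_\zeta\|f\|_\infty\int_0^\infty K(r)\min\{1,\eps r\}\,dr\longrightarrow0\quad\text{as }\eps\to0,
\end{equation}
and the same holds for $H$.

Let $X$ be the set of pairs $(g,R)\in L^\infty(\R;[0,M])^2$ with the weak* topology. It is compact and metrizable. Let $X_s$ be the subset on which $g=R\,(K*g)$, $H*g\le1$ and $R_-(s)\le R\le R_+(s)$ hold on the whole line. We write $[f]=\int_0^1f\,dt$.

\begin{lemma}\label{stat}
Let $s\in(\gamma/\beta,s_0]$ and let $\mu$ be a translation invariant probability measure on $X_s$. Then
\[
\int\big[R_+(s)-R-s\,c(s)\,g\big]\,d\mu\ge0 .
\]
\end{lemma}

\begin{proof}
First, for $(g,R)\in X_s$ either $g=0$ or $K*g>0$ everywhere. Indeed, if $K*g(t)=0$, then $g\ge R_-(s)K*g$ gives $K^{*n}*g(t)=0$ for all $n$. The continuous function $K*K$ is positive on an interval, so $\sum_nK^{*n}$ is positive on a half-line. Hence $g$ vanishes near $-\infty$, and $g=0$ by Gronwall's lemma. The invariant set $\{g=0\}$ gives a nonnegative contribution, so we may assume that it is $\mu$-null.

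For $\eta\in(0,1)$ let $g_\eta=(1-\eta)g+\eta/2$. The ratio $R_{g_\eta}$ is a convex combination of $R$ and $1$, with weight at least $\eta/(2M)$ on $1$. Therefore $g_\eta$ satisfies \eqref{profile}, with margins independent of $(g,R)$. Moreover $R_{g_\eta}\to R$ boundedly as $\eta\to0$. Put $F(p)=R_+(s)-R_p-s\,c(s)p$. By dominated convergence it suffices to show that $I_\eta:=\int[F(g_\eta)]\,d\mu\ge0$.

By invariance, for each integer $L$ there is $(g,R)\in X_s$ with $L^{-1}\int_0^LF(g_\eta)\,dt\le I_\eta$. Let $\zeta$ be Lipschitz, with values in $[0,1]$ and compact support in $(0,1)$, and equal to $1$ on $[\theta,1-\theta]$. Define an $L$-periodic function by
\[
p(t)=\tfrac12+\zeta(t/L)\big(g_\eta(t)-\tfrac12\big),\qquad 0\le t<L .
\]
As $L\to\infty$, \eqref{mod} gives $K*p=\frac12+\zeta(t/L)(K*g_\eta-\frac12)+o(1)$ uniformly on $[0,L)$. The earlier periods contribute only to the error, because $\zeta$ vanishes near $1$. The same holds for $H$. Thus $p$ is a profile for large $L$, and the definition of $c(s)$ yields
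\[
0\le\av{F(p)}\le I_\eta+C\theta+o(1).
\]
Let $L\to\infty$ and then $\theta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
1. Fix $\kappa\in(\kappa_0,1)$. By upper semicontinuity there is a continuous $\bar c>c$ with $\int_{\gamma/\beta}^{s_0}\bar c<\Lambda+\eta/2$. Take $\gamma/\beta<s_1<s_2<s_0$. By compactness we can divide $[s_1,s_2]$ into finitely many closed intervals, and choose for the $k$-th one a function $p_k$ that is a profile at all its levels and satisfies $c(s,p_k)<\bar c(s)$ there. To the intervals $(-\infty,s_1]$ and $[s_2,\infty)$ we assign the constant $\kappa$.

Let $(\zeta_k)$ be a Lipschitz partition of unity that agrees with the indicator functions of these intervals outside a small neighborhood $N$ of their endpoints, and involves only the two adjacent intervals near each endpoint. Define $S$ and $p$ on $\R$ by
\[
S'=-\gamma\sum_k\zeta_k(S)\av{p_k},\quad S(0)=s_0,\qquad p(t)=\sum_k\zeta_k(S(\eps t))\,p_k(t).
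\]
Fix $\tau$ such that $\gamma/\beta<S(\tau)<\inf N$. The inequalities \eqref{profile} are preserved by convex combinations. By \eqref{mod} there is therefore $\theta>0$ such that, for small $\eps$, we have $H*p\le1$ on $\R$ and
\begin{equation}\label{margin}
R_-(S(\eps t))+\theta\le R_p(t)\le\frac{R_+(S(\eps t))}{1+2\theta},\qquad 0\le t\le\tau/\eps .
\end{equation}
For $t\ge\tau/\eps$ we have $p=\kappa$ and $R_p=1+o(1)$.

Let $(g,s)$ solve, with the history \eqref{hyp}, the locally Lipschitz Volterra system
\[
g=\min\{p,\;R_+(s)\,K*g\},\qquad s'=-\gamma\eps g .
\]
The solution is global and positive, as in Section \ref{s2}. We have $g\le p$ on $\R$, so $H*g\le1$. Averaging over periods gives $s_0-\gamma\eps\int_0^tp=S(\eps t)+o(1)$ on $[0,\tau/\eps]$, hence $s(t)\ge S(\eps t)-o(1)$ there.

We claim that $g=p$ on $[T_0,\tau/\eps]$, with $T_0$ independent of $\eps$. Since $p$ lies between two positive constants, there are $0<\ell<L$, independent of $\eps$ and $t$, such that
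\[
(1+\theta)\int_\ell^LK(r)p(t-r)\,dr\ge(1+\theta/2)\,K*p(t).
\]
By \eqref{margin}, $R_+(s)\ge(1+\theta)R_p$ on $[0,\tau/\eps]$. There the ratio $f=g/p$ satisfies
\[
f(t)\ge\min\Big\{1,\ (1+\theta/2)\inf_{[t-L,t-\ell]}f\Big\}.
\]
We have $f\ge f_0:=\kappa_0\e^{-r_0L}$ on $[-L,0]$. Steps of length $\ell$ extend this bound up to $\tau/\eps$. By induction, $f\ge\min\{1,(1+\theta/2)^nf_0\}$ on $[nL,\tau/\eps]$. This proves the claim, and so $s(t)=S(\eps t)+o(1)$ on $[0,\tau/\eps]$.

Put $R=g/(K*g)$. Where $g<p$ we have $R=R_+(s)$, and where $g=p$ we have $R_p\le R\le R_+(s)$. By \eqref{margin} and $R_-(s_0)<1$, the control $u=\gamma(R_+(s)-R)/s$ belongs to $U$. It is admissible, and $u\le\gamma(R_+(s)-R_p)^+/s$.

We estimate the effort by averaging on the stretches where a single $p_k$ is in use, and by $u\le\beta$ elsewhere. After time $\tau/\eps$ the control vanishes unless $g=\kappa$ and $s\ge\gamma/\beta-o(1)$. This gives
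\[
\limsup_{\eps\to0}\eps\int_0^\infty u\,dt\le\int_{s_1}^{s_2}\bar c\,ds+\frac{\beta}{\gamma\kappa}\Big(s_0-s_2+s_1-\frac\gamma\beta\Big)+\frac{\beta\,|N|}{\gamma\min_k\av{p_k}} .
\]
Choosing first $s_1,s_2$ and then $N$ makes the right hand side smaller than $\Lambda+\eta$.

\smallskip
2. We may assume that $\eps_n\int u_n$ has a finite limit. Fix $s_1\in(\gamma/\beta,s_0)$, denote the trajectories by $(s^n,g^n,R^n)$, with $R^n=0$ for $t<0$, and let $s^n(T_n)=s_1$. By Lemma \ref{apriori}, $\eps_nT_n$ is bounded. Let $\mu_n$ be the image of the measure $\eps_n\,dt$ on $[0,T_n]$ under
\[
t\mapsto\big(s^n(t),\,g^n(t+\cdot),\,R^n(t+\cdot)\big)\in[s_1,s_0]\times X .
\]
A subsequence converges weakly to a finite measure $\mu$. Since $|(s^n)'|\le\gamma M\eps_n$, this measure is invariant under translations of $(g,R)$ with $s$ fixed.

Each point of the support of $\mu$ is a limit of images of times $t_n\to\infty$, because $[0,\eps_n^{-1/2}]$ has vanishing mass. Weak* convergence implies bounded pointwise convergence of the convolutions. Hence $(g,R)\in X_s$ on the support. Moreover
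\begin{equation}\label{marg}
\lim_n\eps_n\int_0^{T_n}u_n\,dt=\gamma\int\frac{R_+(s)-[R]}{s}\,d\mu,\qquad
\gamma\int\varphi(s)[g]\,d\mu=\int_{s_1}^{s_0}\varphi(s)\,ds .
\end{equation}
The second identity follows from $(s^n)'=-\gamma\eps_ng^n$ for continuous $\varphi$, and so holds for bounded Borel $\varphi$. Disintegrate $\mu$ with respect to $s$. Almost all conditional measures are invariant. By Lemma \ref{stat} and \eqref{marg}, the limit in \eqref{marg} is at least $\int_{s_1}^{s_0}c$. Now let $s_1\downarrow\gamma/\beta$.

\smallskip
3. Here $\eps_n\TV(R^n)\to0$. For $y\in\R$ and $\psi\in C_c(\R)$, the continuous functional $|\int\psi(r)(R(r+y)-R(r))\,dr|$ has $\mu_n$-integral at most $\eps_n|y|\,\|\psi\|_1\TV(R^n)$. Hence $R$ is a constant function $\mu$-almost everywhere.

If this constant is not $1$, the bounded function $\bar K*g$ has derivative $(R-1)K*g$ of one sign. Then $g$ is integrable and $\int g=R\int g$, so $g=0$. If it is $1$, then $g=K*g$. By the Choquet--Deny theorem \cite{CD}, the bounded continuous solutions of this equation are constant when $K$ is a probability density. The constant is at most $1$ because $H*g\le1$. In both cases $(R_+(s)-R)/s\ge c_0(s)g$, and we conclude from \eqref{marg} as before.

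The last assertion follows from parts 1 and 2, Lemma \ref{apriori} and \eqref{inti}.
\end{proof}

\section{Comparison with the greedy strategy and examples}\label{s4}

\begin{theorem}\label{compare}
Assume \eqref{hyp}.
\begin{enumerate}
\item If $K=E_\gamma$, or if $H=K$, then $\Lambda=\Lambda_0$.
\item If \eqref{crit} holds for some $\omega>0$, then $\Lambda<\Lambda_0$.
\item If $\Lambda<\Lambda_0$, there is $C_0>0$ such that, for small $i_M$, every optimal control has $\TV(u)\ge C_0/i_M$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Let $p$ be a profile. If $K=E_\gamma$, then $(\log K*p)'=\gamma(R_p-1)$, so $\av{R_p}=1$, while $\av p=\av{H*p}<1$. If $H=K$, then $K*p<1$ and
\[
R_+(s)-\av{R_p}\ge\av{(R_+(s)-R_p)\,K*p}=(R_+(s)-1)\av p .
\]
In both cases $c(s,p)\ge c_0(s)$.

2. Evaluate the transforms at $\omega$ and put $d=|\widehat K|^2-\re\widehat K$. Choose $k>|1-\widehat K|$ with $2k|\widehat H|<d$. For small $\alpha>0$ and $\kappa\in(0,1)$ let
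\[
p(t)=\kappa\,\frac{1+\alpha\cos\omega t}{1+\alpha|\widehat H|},\qquad\text{so that}\qquad R_p(t)=\frac{1+\alpha\cos\omega t}{1+\alpha\re(\widehat K\e^{\mathrm i\omega t})} .
\]
Then $H*p\le\kappa$, and
\[
\sup|R_p-1|=\alpha|1-\widehat K|+O(\alpha^2),\qquad \av{R_p}=1+\tfrac12d\alpha^2+O(\alpha^3).
\]
Thus $p$ is a profile at the level $s$ defined by $R_+(s)=1+k\alpha$. Letting $\kappa\uparrow1$ we find
\[
s\,c(s)\le(1+\alpha|\widehat H|)\big(k\alpha-\tfrac12d\alpha^2+O(\alpha^3)\big)<k\alpha=s\,c_0(s).
\]
By upper semicontinuity, $c<c_0$ on an interval.

3. Otherwise there are $\eps_n\to0$ and optimal controls with $\eps_n\TV(u_n)\to0$. They satisfy $\eps_n\int u_n\to\Lambda$, which contradicts part 3 of Theorem \ref{limit}.
\end{proof}

\begin{remark}
Testing a steady regime with sinusoids is the frequency test of periodic control \cite{BFG}, and a related second order expansion of a periodic reproduction number is in \cite{Bac}. Here the state constraint causes a loss that is of first order in the amplitude. It is overcome near herd immunity, where the greedy effort is itself small.
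\end{remark}

\begin{example}\label{ex}
Let $H=K*D$, where the probability density $D$ describes the delay and the duration of intensive care.

(a) For the SEIR kernel, $|\widehat K|^2-\re\widehat K=|\widehat K|^2\omega^2/(\sigma\gamma)$, which is asymptotic to $|\widehat K|$ as $\omega\to\infty$. Since $\widehat D(\omega)\to0$, condition \eqref{crit} holds for all $\sigma$, $\gamma$ and $D$.

(b) Where $\widehat K(\omega)$ is real and negative, \eqref{crit} reads $|\widehat D(\omega)|<1/2$. A fixed latent period $L$, as in \cite{BDF}, gives $\widehat K=\gamma\e^{-\mathrm i\omega L}/(\gamma+\mathrm i\omega)$. This is negative at arbitrarily large frequencies, so \eqref{crit} holds for every $D$.

(c) For a gamma generation time with shape $n>2$ and mean $T_g$, the transform is negative at $\omega=(n/T_g)\tan(\pi/n)>\pi/T_g$. If $D=E_\delta$, then \eqref{crit} holds whenever the mean ICU stay $1/\delta$ is at least $\sqrt3\,T_g/\pi\approx0.55\,T_g$.
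\end{example}

\begin{example}
The ratio $\Lambda/\Lambda_0$ can be arbitrarily small. Let $K$ and $H$ be uniform on $[1,2]$ and $[2,2+P]$, with $P>2$, and let $\beta_*$ be so small that $R_-(s_0)<R_+(s_0)^{-P}$. Given $1<\bar R<R_+(s)$, define $r\in(0,\log\bar R]$ by $\bar R\int_1^2\e^{-rt}dt=1$. Let $p$ be $P$-periodic, proportional to $\e^{rt}$ on $[0,P)$, with mean $\kappa<1$. Then $H*p=\kappa$ and $\e^{-rP}\le R_p\le\bar R$, with $R_p=\bar R$ on $[2,P)$. So $p$ is a profile. Letting $\kappa\uparrow1$ and $\bar R\uparrow R_+(s)$ gives $c(s)\le2\beta/(\gamma P)$, whereas $\Lambda_0$ does not depend on $P$ or $\beta_*$.
\end{example}

\section{The SEIR epidemic}\label{s5}

\subsection{A change of variables}

From now on $K=E_\sigma*E_\gamma$, that is
\[
s'=-bsi,\qquad e'=bsi-\sigma e,\qquad i'=\sigma e-\gamma i .
\]
We drop \eqref{hyp} and take $s_0,e_0,i_0>0$ with sum at most $1$. With $a=\sigma+\gamma$ and $m=e+i$ we have $m'=(bs-\gamma)i$ and $i'=\sigma m-ai$. Hence $i\in C^1$ and
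\begin{equation}\label{second}
(\e^{at}i')'=\sigma(bs-\gamma)\,i\,\e^{at}.
\end{equation}
Put $Z=\int_0^ti$, $V=\int_0^tui$ and $Q=i^2/2$. Then
\begin{equation}\label{sm}
s=s_0\e^{V-\beta Z},\qquad m=m(Z,V):=s_0+e_0+i_0-\gamma Z-s_0\e^{V-\beta Z}.
\end{equation}
In particular $Z\le1/\gamma$ and $s\ge s_0\e^{-\beta/\gamma}$. The map $t\mapsto Z$ is locally bi-Lipschitz. With $Z$ as independent variable,
\begin{equation}\label{Zsys}
V_Z=u,\qquad Q_Z=\sigma m(Z,V)-a\sqrt{2Q}=i',\qquad \int u\,dt=\int\frac ui\,dZ .
\end{equation}
On trajectories a prime still denotes the time derivative, and the subscript $\infty$ denotes the limit as $t\to\infty$.

\begin{lemma}\label{final}
For every control, $m\to0$. If $u\in L^1$, then $s_\infty<\gamma/\beta$ and $\int_0^\infty i\,dt=\cZ(V_\infty)$, where $\cZ$ is a smooth function, independent of $u$, with $\cZ'<0$ and $\cZ''<0$.
\end{lemma}

\begin{proof}
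Both $s$ and $s+m$ decrease, so $m$ converges. The limit is $0$ because $\sigma m=i'+ai$ has a finite integral. If $s\ge\gamma/\beta$ for all times, then $m'\ge-usi\ge-um$, which for $u\in L^1$ prevents $m\to0$. Finally, \eqref{sm} gives
\[
\gamma Z_\infty=s_0+e_0+i_0-s_\infty,\qquad V_\infty=\frac\beta\gamma(s_0+e_0+i_0-s_\infty)+\log\frac{s_\infty}{s_0}.
\]
As a function of $s_\infty\in(0,\gamma/\beta)$, the last expression has positive first derivative and negative second derivative. Inverting it gives the claim.
\end{proof}

\begin{definition}
An admissible control $u\in L^1$ is \emph{efficient} if no admissible $\tilde u$ satisfies both $\int_0^\infty\tilde u<\int_0^\infty u$ and $\int_0^\infty\tilde\imath\le\int_0^\infty i$.
\end{definition}

A minimizer of $J$ with finite cost is efficient, whatever the weights. In the sequel, optimal controls are understood to have finite cost.

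\subsection{The case of an ICU compartment}

Let $H=K*E_\delta$, that is $h'=\delta(i-h)$, with $h(0)>0$.

\begin{theorem}\label{bang}
Under the constraint $h\le i_M$, an efficient control takes only the values $0$ and $\umax$ on the set where $2\sigma s+i'>0$.
\end{theorem}

The proof is a second order variation in the spirit of Goh \cite{Goh}. The variation never increases $h$, so it can be used whether or not the constraint is active.

\begin{proof}
We work in the variable $Z$, in which $h_Z=\delta(1-h/i)$. Suppose that for some $\alpha>0$ the set
\[
E=\{Z:\ \alpha\le u\le\umax-\alpha,\ \ 2\sigma s+Q_Z>0\}
\]
has positive measure. The function $F=Q_Z/(\sigma si^3)$ is locally Lipschitz, so $A=F_Z-aF/i-u/i^3$ is locally bounded. Let $z\in E$ be a density point of $E$ and a Lebesgue point of $A$.

\smallskip
\emph{Step 1. The variation.} For $\xi\in\R^3$ with $|\xi|\le1/2$, let $\psi_\xi$ take the values $1$, $-3+\xi_1$, $3+\xi_2$, $-1+\xi_3$ on the four unit intervals of $(0,4)$. On $[z,z+4\ell]$ replace $u$ by $u+v$, where
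\[
v(Z)=\tfrac\alpha4\,1_E(Z)\,\psi_\xi\big((Z-z)/\ell\big).
\]
The control bounds are respected. Denote the new states by a tilde and their increments by $\Delta$. These satisfy exactly
\begin{equation}\label{chain}
\begin{aligned}
\Delta V_Z&=v,\\
\Delta Q_Z&=-\sigma s(\e^{\Delta V}-1)-a\,\Delta i=-k_1\Delta V-k_2\Delta Q,\\
\Delta h_Z&=\delta h\,(1/i-1/\tilde\imath)-\delta\,\Delta h/\tilde\imath=k_3\Delta Q-k_4\Delta h,
\end{aligned}
\end{equation}
where each $k_n$ is continuous and within $O(\ell)$ of a positive constant. Hence $\Delta V=O(\ell)$, $\Delta Q=O(\ell^2)$ and $\Delta h=O(\ell^3)$.

Since $z$ is a density point, the values of $\ell^{-1}\Delta V$, $\ell^{-2}\Delta Q$ and $\ell^{-3}\Delta h$ at $z+4\ell$ converge as $\ell\to0$, uniformly in $\xi$. The limits are nonzero multiples of the first three iterated integrals of $\psi_\xi$ over $(0,4)$. They vanish at $\xi=0$, because $\psi_0$ is orthogonal to quadratic polynomials. They form an invertible linear function of $\xi$, because a nonzero function with at most two sign changes is not orthogonal to all quadratic polynomials. By Brouwer's theorem, for small $\ell$ we can choose $\xi$ so that the three increments vanish at $z+4\ell$. From there on we keep the old control. The two trajectories then coincide as functions of $Z$, and have the same $Z_\infty=\int i\,dt$.

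\smallskip
\emph{Step 2. Admissibility.} The function $v$ has successive weak signs $+,-,+,-$, and $\Delta V$ vanishes at both ends of the interval. So $\Delta V$ has weak signs $+,-,+$. By \eqref{chain}, the derivative of $\e^{\int k_2}\Delta Q$ has signs $-,+,-$. Since $\Delta Q$ vanishes at both ends, it has signs $-,+$. The same argument applied to $\e^{\int k_4}\Delta h$ gives $\Delta h\le0$.

\smallskip
\emph{Step 3. The effort.} All integrals are over $[z,z+4\ell]$. We have $\tilde Q_Z=Q_Z-\sigma s\Delta V+O(\ell^2)$ and $\tilde\imath=i+O(\ell^2)$. An integration by parts gives $\int v/\tilde\imath=\int\Delta V\,\tilde Q_Z/\tilde\imath^{\,3}$. The change of effort is therefore
\[
\int\Big(\frac{u+v}{\tilde\imath}-\frac ui\Big)dZ=\int\frac{Q_Z\Delta V-\sigma s(\Delta V)^2-u\,\Delta Q}{i^3}\,dZ+O(\ell^4).
\]
By the second equation of \eqref{chain},
\[
\Delta V=-\frac{\Delta Q_Z+a\Delta Q/i}{\sigma s}-\frac{(\Delta V)^2}2+O(\ell^3).
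\]
Insert this in the term $Q_Z\Delta V$ and integrate by parts again. The change of effort becomes
\[
\int A\,\Delta Q\,dZ-\int\frac{2\sigma s+Q_Z}{2i^3}\,(\Delta V)^2\,dZ+O(\ell^4).
\]
Integrating the third equation of \eqref{chain} shows that $\int\Delta Q=O(\ell^4)$. Since $z$ is a Lebesgue point of $A$, the first integral is $o(\ell^3)$. The second is at least a positive constant times $\ell^3$, because $\Delta V=\frac\alpha4(Z-z)+o(\ell)$ on $[z,z+\ell]$. So the effort decreases for small $\ell$, against efficiency.
\end{proof}

\begin{corollary}\label{many}
Consider the SEIR epidemic with an ICU compartment, with any rates $\sigma,\gamma,\delta>0$, and assume \eqref{hyp}. Then $\Lambda<\Lambda_0$. There is $C_1>0$ such that, for small $i_M$, every optimal control has the following properties.
\begin{enumerate}
\item It takes only the values $0$ and $\umax$.
\item It has at least $C_1/i_M$ separate lockdowns, in the sense that $\{u=\umax\}$ is not, up to a null set, a union of fewer intervals.
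\item The set of times at which $h=i_M$ has measure zero.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma \ref{apriori}, $i'\ge-\gamma Mi_M$, while $s\ge s_0\e^{-\beta/\gamma}$. So Theorem \ref{bang} gives part 1. The inequality $\Lambda<\Lambda_0$ and part 2 follow from Example \ref{ex}(a) and Theorem \ref{compare}. Almost everywhere on $\{h=i_M\}$ we have in turn $i=i_M$, $i'=0$ and $i''=0$, hence $u=\beta-\gamma/s$ by \eqref{second}. As $s$ is strictly decreasing, this value lies in $\{0,\umax\}$ at no more than two times.
\end{proof}

\section{A bound on the infectious population: optimality conditions}\label{s6}

We now consider the SEIR epidemic with the constraint $i\le i_M$, where $i_M$ need not be small. Throughout this section and the next we assume:
\begin{itemize}
\item[(H1)] $i'(0)>0$, and the constant control $\umax$ keeps $i<i_M$ on $[0,\infty)$.
\end{itemize}
For $u\in L^1$ define the \emph{safety time}
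\[
t_S=\min\{t\ge0:\ s(t)\le\gamma/\beta\ \text{ and }\ i'(t)\le0\}.
\]
It is positive, and finite by Lemma \ref{final}. By \eqref{second}, $i'<0$ after $t_S$, however the control is continued.

\subsection{Two comparison lemmas}

\begin{lemma}\label{tail}
Let $u\in L^1$ be admissible. There is $\tau\in[t_S,\infty)$ such that the admissible control $u^*=u1_{(0,t_S)}+\umax1_{(t_S,\tau)}$ has the same $V_\infty$ as $u$. If $u^*\ne u$, then $\int u^*<\int u$. In particular, an efficient control coincides with $u^*$.
\end{lemma}

\begin{proof}
Apply the constant control $\umax$ from $t_S$ on, and parametrize the resulting states $Z^*,m^*,i^*,Q^*$ by $V$. Along the trajectory of $u$ we have $Z^*(V)\le Z$, with strict inequality at $t=\infty$. For fixed $V$ and $Z>Z^*(V)$ we have $\partial_Zm=\beta s-\gamma<0$. Hence $m^*(V)\ge m$ along the trajectory, and $m^*>0$ on $[V(t_S),V_\infty]$. Since $m^*$ tends to $0$ in time, the level $V_\infty$ is reached at a finite time $\tau$.

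Let $d(Z)=Q(Z)-Q^*(V(Z))$, which vanishes at $Z(t_S)$. By \eqref{Zsys},
\[
d_Z=i'-\frac u\umax(\sigma m^*-ai^*)\le\Big(1-\frac u\umax\Big)i'-\frac u\umax\,\frac{2a}{i+i^*}\,d .
\]
Since $i'<0$, we get $d\le0$, and $d<0$ once $u<\umax$ has occurred on a set of positive measure. Thus the effort $\int u\,dZ/i$ after $t_S$ is at least $\int dV/i^*$, with equality only if $u=u^*$. The last assertion follows from Lemma \ref{final}.
\end{proof}

From now on $u$ is efficient. Let $\cC=\{t:i(t)=i_M\}$ and $\cC_0=\{t\in\cC:s(t)\ge\gamma/\beta\}$. We shall use the strictly decreasing function
\[
x=\beta-\gamma/s .
\]

\begin{lemma}\label{contact}
On $\cC$ we have $i'=0$ and $x\le\umax$. Moreover $\cC\subset\cC_0\cup\{t_S\}$, and $\cC_0$ is empty or a compact interval $[\tau_1,\tau_2]$, possibly a point. On $(\tau_1,\tau_2)$ we have $u=x$.
\end{lemma}

\begin{proof}
A contact time is an interior maximum of $i$, so $i'=0$. If $x>\umax$, then \eqref{second} makes $i$ increase immediately afterwards. A contact time with $s\le\gamma/\beta$ must be $t_S$.

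Let $t_1<t_2$ belong to $\cC_0$. At both times $(e,i)=(\gamma i_M/\sigma,i_M)$. The feedback $u=x\in[0,\umax]$ keeps $(e,i)$ at this value and brings $s$ from $s(t_1)$ to $s(t_2)$. By \eqref{sm} it produces the same increments of $Z$ and $V$. Its effort is thus $\int_{t_1}^{t_2}ui\,dt/i_M$. Efficiency forces $u=0$ on $\{i<i_M\}\cap(t_1,t_2)$. On a component of this set \eqref{second} would give $i'>0$, which is impossible. So $i=i_M$ on $[t_1,t_2]$, and $u=x$ there by \eqref{second}.
\end{proof}

\subsection{Pontryagin conditions and consequences}

By Lemma \ref{tail} we can fix $T>t_S$ beyond the support of $u$. On the fixed interval $[0,Z(T)]$, the control $u$ minimizes $\int u\,dZ/i$ subject to \eqref{Zsys}, $Q\le i_M^2/2$ and $V(Z(T))\ge V_\infty$, among trajectories uniformly close to its own. Indeed, such a trajectory ends with $s<\gamma/\beta$ and $i'<0$, so it stays admissible when continued by $u=0$, and Lemma \ref{final} applies.

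We use the state constrained maximum principle \cite[Theorem 9.3.1]{Vinter}, with
\[
\mathcal H=p_0u/i+p_Vu+p_Q(\sigma m-ai),\qquad i=\sqrt{2Q}.
\]
It provides $p_0\in\{0,1\}$, $w_T\ge0$ and a measure $\nu\ge0$ on the contact set, not all zero, with the following property. If $-dp_V=\mathcal H_V\,dZ$ and $-dp_Q=\mathcal H_Q\,dZ+d\nu$, with final values $-w_T$ and $0$, then $u$ minimizes $\mathcal H$ almost everywhere.

Return to the time variable and put $w=-p_V$, $\Pi=\e^{-at}p_Q$ and $\phi=w-p_0/i$. Then
\begin{gather}
w'=-\sigma si\,\e^{at}\,\Pi,\qquad d\Pi=\e^{-at}\Big(p_0\frac u{i^2}\,dt-d\nu\Big),\qquad w(T)=w_T,\quad\Pi(T)=0,\label{adj}\\
u=\umax\ \text{ where }\phi>0,\qquad u=0\ \text{ where }\phi<0.\label{switch}
\end{gather}
If $u$ minimizes $J$, we replace the final constraint by the final cost $(\lambda_2/\lambda_1)\cZ(V)$. The same conditions hold, with
\begin{equation}\label{trans}
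w_T=-p_0(\lambda_2/\lambda_1)\cZ'(V_\infty).
\end{equation}

We have $p_0=1$. Otherwise $\phi=w$, and $w_T=0$ because $u=0$ near $T$. Then $\nu\ne0$, so $\Pi$ is nonnegative, and positive before the first contact time. Hence $w>0$ and $u=\umax$ until that time, against (H1).

The switching function $\phi=w-1/i$ is Lipschitz, and of class $C^1$ off $\cC$, with
\begin{equation}\label{dphi}
\phi'=i'/i^2-\sigma si\,\e^{at}\,\Pi .
\end{equation}
Unlike the SIR switching function in \cite{FG}, its sign is not governed by one monotone costate. The next two identities take the place of that monotonicity.

\begin{proposition}\label{ids}
Let $(t_0,t_1)\subset(0,t_S)$ be disjoint from $\cC$, with $t_0=0$ or $t_0=\tau_2$. Put
\[
\Xi(t)=\sigma\int_{t_0}^tusi\,\e^{ar}\,dr,\qquad Y=i'+\e^{-at}\,\Xi .
\]
On $(t_0,t_1)$ the function $\Pi$ is nondecreasing, $Y>0$, and
\begin{align}
(\umax\phi^++\Pi\,\Xi)'&=uY/i^2,\label{idA}\\
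(\umax\phi^+-\Pi\,\e^{at}i')'&=x\,w'.\label{idB}
\end{align}
Consequently, for $t\in(t_0,t_1)$,
\begin{equation}\label{sign}
\Xi(t)>0\ \text{ and }\ \phi(t)\le0\quad\Longrightarrow\quad\Pi>0\ \text{ on }[t,t_1).
\end{equation}
\end{proposition}

\begin{proof}
Here $\Pi'=\e^{-at}u/i^2\ge0$. By \eqref{second},
\begin{equation}\label{dY}
(\e^{at}Y)'=\sigma(\beta s-\gamma)\,i\,\e^{at}.
\end{equation}
Since $Y(t_0)=i'(t_0)\ge0$, we have $Y>0$ as long as $s\ge\gamma/\beta$. Afterwards $Y\ge i'>0$, by the definition of $t_S$.

By \eqref{switch}, and since $\phi'=0$ almost everywhere on $\{\phi=0\}$,
\[
(\umax\phi^+)'=u\phi'=ui'/i^2+uw'.
\]
Now \eqref{idA} follows from $\Pi\,\Xi'=-uw'$, and \eqref{idB} follows from $-\Pi(\e^{at}i')'=(x-u)w'$. Finally, under the assumptions of \eqref{sign}, integration of \eqref{idA} gives $\Pi(t)\Xi(t)\ge\int_{t_0}^tuY/i^2>0$.
\end{proof}

\section{Structure of the optimal controls}\label{s7}

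One configuration needs a further hypothesis. With $\rho=i'/i$, it reads:
\begin{itemize}
\item[(H2)] $\beta i_M\le(\sigma+\gamma)/2$ \ and \ $\rho(0)\big(\rho(0)+\sigma+\gamma\big)\ge\sigma(\beta s_0-\gamma)$.
\end{itemize}
The second inequality says that the outbreak initially grows at least at its Malthusian rate. The first holds for every $\sigma$ with both Italian data sets of \cite{FG}, where $\beta i_M\le0.0105$ and $\gamma/2=0.0357$.

\begin{theorem}\label{five}
Assume {\rm(H1)}, and let $u$ be efficient under the constraint $i\le i_M$. If $i$ reaches $i_M$, but only after herd immunity, assume also {\rm(H2)}. Then there are $0\le\tau_0\le\tau_1\le\tau_2\le\tau_3<\infty$ such that
\begin{equation}\label{form}
u(t)=\begin{cases}
0&\text{on }(0,\tau_0),\\
\umax&\text{on }(\tau_0,\tau_1),\\
\beta-\gamma/s(t)&\text{on }(\tau_1,\tau_2),\text{ where }i=i_M\text{ and }s'=-\gamma i_M,\\
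\umax&\text{on }(\tau_2,\tau_3),\\
0&\text{on }(\tau_3,\infty).
\end{cases}
\end{equation}
If $\cC_0=\varnothing$, then $u$ is a single lockdown, possibly empty. Otherwise $\cC_0=[\tau_1,\tau_2]$ and $\tau_0<\tau_1$.
\end{theorem}

\begin{proof}
Let $\tau_0=\inf\{t:\int_0^tu>0\}$. If $\cC_0\ne\varnothing$, then $\tau_0<\tau_1$, because otherwise \eqref{second} would give $i'(\tau_1)>0$. Thus if $\tau_0\ge t_S$ we have $\cC_0=\varnothing$, and Lemma \ref{tail} gives the result. Assume from now on that $\tau_0<t_S$.

We shall twice prove a statement of the following form, for some $\bar t<t_S$:
\begin{equation}\label{once}
t\in(\bar t,t_S)\ \text{ and }\ \phi(t)\le0\quad\Longrightarrow\quad\phi<0\ \text{ on }(t,t_S].
\end{equation}
By \eqref{switch} and Lemma \ref{tail}, it implies that on $(\bar t,\infty)$ the control is first $\umax$ and then $0$.

\smallskip
\emph{Step 1. The case $\cC=\varnothing$.} Here $\nu=0$, so $\Pi\le0$ by \eqref{adj}. Integrating \eqref{idA} from $0$ gives $\phi>0$ on $(\tau_0,t_S)$. By Lemma \ref{tail}, $u$ is a single lockdown.

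\smallskip
\emph{Step 2. The case $\cC_0\ne\varnothing$, before $\tau_1$.} Suppose that $\phi(t)\le0$ for some $t\in(\tau_0,\tau_1)$. By \eqref{sign}, $\Pi>0$ and $w'<0$ on $[t,\tau_1)$. Let $r$ be the first time in $[t,\tau_1)$ at which $i'\ge0$. It exists because $i(t)<i(\tau_1)$. By \eqref{dphi}, $\phi(r)\le0$. Integrating \eqref{idB} on $(r,\tau_1)$ gives the contradiction
\[
0\le\umax\phi^+(\tau_1)+\Pi(r)\e^{ar}i'(r)=\int_r^{\tau_1}xw'\,dt<0 .
\]
So $\phi>0$ on $(\tau_0,\tau_1)$. On $(\tau_1,\tau_2)$ we have $0<u<\umax$, hence $\phi=0$. Whether or not this interval is empty, $\phi(\tau_2)\ge0$.

\smallskip
\emph{Step 3. The case $\cC_0\ne\varnothing$, after $\tau_2$.} If $\tau_2=t_S$, Lemma \ref{tail} applies. Otherwise $s(\tau_2)>\gamma/\beta$, and we use Proposition \ref{ids} on $(\tau_2,t_S)$. The control cannot vanish on a right neighborhood of $\tau_2$, since $i$ would then exceed $i_M$. So $\Xi>0$. Put $W=w-1/i_M$. Then $\phi\le W$ and $W(\tau_2)=\phi(\tau_2)\ge0$. We claim that
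\begin{equation}\label{rebound}
r\in(\tau_2,t_S)\ \text{ and }\ i'(r)>0\quad\Longrightarrow\quad W<0\ \text{ on }[r,t_S].
\end{equation}

Let $t^*$ be the last zero of $i'$ before $r$. We have $t^*>\tau_2$ because $i(t^*)<i_M$, and $x(t^*)>0$ because $t^*<t_S$. The control is not $\umax$ on a right neighborhood of $t^*$: as $x<\umax$ there, \eqref{second} would give $i'<0$. Hence $\phi(t^*)\le0$, and by \eqref{sign} the function $W$ is strictly decreasing on $[t^*,t_S]$. Integrate \eqref{idB} on $(\tau_2,t^*)$, and integrate its right hand side by parts. This gives
\[
x(t^*)W(t^*)+\int_{\tau_2}^{t^*}|x'|\,W\,dt+\big(\umax-x(\tau_2)\big)W(\tau_2)=0 .
\]
Since $\Pi$ is nondecreasing, $W$ is first nondecreasing and then nonincreasing. If $W(t^*)>0$, we would have $W\ge0$ on $[\tau_2,t^*]$, and the left hand side would be positive. So $W(t^*)\le0$, which proves \eqref{rebound}.

Now let $\phi(t)\le0$ and $\tau_2<t<\hat t\le t_S$. If $i'\le0$ on $(t,\hat t)$, then $\phi'<0$ there by \eqref{sign} and \eqref{dphi}. If not, \eqref{rebound} gives $W(\hat t)<0$. In both cases $\phi(\hat t)<0$. This is \eqref{once} with $\bar t=\tau_2$.

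\smallskip
\emph{Step 4. The case $\cC_0=\varnothing$ and $\cC=\{t_S\}$.} We use Proposition \ref{ids} on $(0,t_S)$, and (H2). Put $q=\rho+a/2$ and $G=a/2+2q$. By \eqref{second},
\[
q'=\sigma bs+(\sigma-\gamma)^2/4-q^2\ge-q^2 .
\]
Hence $q>0$ and $G'\ge-qG$. It follows that $Gi^2\e^{at}$ is increasing and that $(i\e^{at}/G)'\le i\e^{at}$. We deduce that
\begin{equation}\label{Ylow}
\e^{at}Y\ge\sigma(\beta s-\gamma)\,i\e^{at}/G\qquad\text{as long as }x\ge0 .
\end{equation}
Indeed, this holds at $t=0$ by (H2), and the derivative of the right hand side is at most the one in \eqref{dY}. Define
\[
B=\frac{\sigma x}{Gi^2\e^{at}},\qquad \chi=\frac{i'\e^{-at}}{si^3},\qquad\text{so that}\qquad\phi'=si\,\e^{at}(\chi-\sigma\Pi).
\]

Let $t\in(\tau_0,t_S)$ satisfy $\phi(t)\le0$. By \eqref{sign}, $\Pi(t)>0$. We also have $\sigma\Pi(t)>B(t)$. This is clear if $x(t)\le0$. If $x(t)>0$, then $B$ is strictly decreasing on $[0,t]$, and \eqref{idA} and \eqref{Ylow} give
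\[
\sigma\Pi(t)\Xi(t)\ge\sigma\int_0^t\frac{uY}{i^2}\,dr\ge\int_0^tB\,\Xi'\,dr>B(t)\Xi(t).
\]
Suppose in addition that $\phi'(t)=0$. Then $\chi(t)=\sigma\Pi(t)$, so near $t$ we have $\chi>\max\{B,0\}$ and $\rho>0$. There, by \eqref{second} and $bi\le a/2$,
\[
\chi'=\frac{\sigma(x-u)}{i^2\e^{at}}-(2a+3\rho-bi)\chi\le G(B-\chi)<0 .
\]
As $\Pi$ is nondecreasing, $t$ is a strict local maximum of $\phi$. Therefore $\phi$ has no nonpositive local minimum in $(\tau_0,t_S)$. Since $\phi(\tau_0)\ge0$ by \eqref{switch}, this proves \eqref{once} with $\bar t=\tau_0$, and $u$ is a single lockdown.

By Lemma \ref{contact}, all cases have been covered.
\end{proof}

\begin{remark}
The plateau does occur. Assume \eqref{hyp} with $r_0$ equal to the Malthusian rate, assume (H1), and let $i_M\to0$. Then $m=O(i_M)$ by Lemma \ref{apriori}. On an arc with $u=0$ or $u=\umax$, the derivative $dm/ds=\gamma/(bs)-1$ stays away from $0$ while $s\ge s_1>\gamma/\beta$. In this range such an arc lowers $s$ by only $O(i_M)$. Since herd immunity is reached, $\tau_1<\tau_2$.
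\end{remark}

\begin{corollary}\label{budget}
Let $u$ minimize the total number of infections among the admissible controls with $\int_0^\infty u\le c_1$. Then $u$ is efficient and uses the whole budget, so Theorem \ref{five} applies. In particular, if $i'(0)>0$ and there is no ICU constraint, $u$ is a single lockdown of length $c_1/\umax$.
\end{corollary}

\begin{proof}
The total number of infections is $\gamma\int i\,dt$. It suffices to exclude an admissible $\tilde u$ with $\int\tilde u<c_1$ and $\int\tilde\imath\le\int i$. By Lemma \ref{tail} we could take $\tilde u$ with bounded support. A short additional lockdown, after this support and after the safety time, would respect the budget and the constraint. It would increase $V_\infty$, and so lower $\int\tilde\imath$ by Lemma \ref{final}, against minimality. The case without constraint is $i_M=1$, for which $\cC=\varnothing$.
\end{proof}

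For the SIR epidemic with $\lambda_2=0$, the plateau lasts until herd immunity and the second lockdown is absent \cite{AFG}. With a latent period this happens for no choice of the weights.

\begin{theorem}\label{exit}
Assume {\rm(H1)}. Let $u$ minimize $J$ under the constraint $i\le i_M$, and let $\cC_0\ne\varnothing$. Then $\tau_2<\tau_3$ in \eqref{form}. If $\lambda_2=0$, then moreover $s(\tau_2)>\gamma/\beta$, and $i$ returns exactly to $i_M$ at the time $t_S>\tau_2$.
\end{theorem}

\begin{proof}
Suppose that $u=0$ after $\tau_2$. By the beginning of Step 3, $\tau_2=t_S$. We have $\phi(\tau_2)\ge0$ by Step 2, and $\phi\le0$ afterwards, so $w(\tau_2)=1/i_M$. By \eqref{adj}, $\Pi=0$ and $w$ is constant on $(\tau_2,T]$. Hence \eqref{trans} gives
\[
\lambda_1/i_M+\lambda_2\cZ'(V_\infty)=0,
\]
and in particular $\lambda_2>0$. Add a lockdown on $(\tau_2,\tau_2+\ell)$, which is admissible. Since $i'(\tau_2)=0$, it increases $V_\infty$ by $\umax i_M\ell+O(\ell^3)$. The terms of first order in $\ell$ cancel, and $J$ changes by
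\[
\tfrac12\lambda_2\cZ''(V_\infty)(\umax i_M\ell)^2+O(\ell^3).
\]
By Lemma \ref{final} this is negative for small $\ell$, a contradiction.

If $\lambda_2=0$, then $w(T)=0<1/i_M\le w(\tau_2)$. So $\Pi>0$ somewhere after $\tau_2$, and by \eqref{adj} the measure $\nu$ charges $(\tau_2,T]$. By Lemma \ref{contact}, $t_S$ is a contact time larger than $\tau_2$.
\end{proof}

\section{Conclusions}

For a general Kermack--McKendrick epidemic with small ICU capacity, the optimal cost is $\lambda_1\Lambda/i_M$ to leading order, where $\Lambda$ is given by a family of periodic problems. Holding the epidemic at capacity attains this value if there is no latency, or if the ICU load is proportional to the infectious population. When latency and a separate ICU stay are both present, as in Example \ref{ex}, it does not. In the SEIR model with an ICU compartment the optimal policy is then a long sequence of full lockdowns and full reopenings. With a bound on the infectious population, the SEIR model keeps the five phases found in \cite{FG}, and a plateau always lies between two lockdowns.

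Three questions remain open here. We have not solved the periodic problems in closed form. We have bounded the number of lockdowns only from below, and have not excluded that it is infinite. Finally, we have not determined the optimal controls when (H2) fails and the capacity is reached only after herd immunity.

\end{document}
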